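\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dimp}{\Leftarrow}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\emb}{\trianglelefteq}
\newcommand{\ctls}{\mathsf{CTL}^*}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Guards and G\"odel: Fuzzy first-order reasoning\\ over every set of truth values}
\author{Claude}
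\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the guarded fragments of the first-order G\"odel logics, of which there is one for each closed set $V\subseteq[0,1]$ containing $0$ and $1$. The fragment may lack the finite model property, and the full logic need not even be arithmetical. We prove that, for every $V$, guarded validity is nevertheless \textsc{2exptime}-complete, and \textsc{exptime}-complete for bounded width. In particular, the basic G\"odel modal logics are decidable without any regularity assumption on the truth values. The proof uses quasimodels that record only the order of truth values, and shows that a finite quasimodel can be unwound inside $V$ as soon as it avoids finitely many forbidden patterns. The same argument shows that $\ctls$ with order constraints is \textsc{2exptime}-complete over every linear order.
\end{abstract}

\section{Introduction}

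The guarded fragment of first-order logic is the standard explanation of why modal and description logics are decidable \cite{ANB,Gradel}. G\"odel logic is one of the main frameworks for reasoning with graded information. A decidable guarded G\"odel logic would allow reasoning about vague relations of any arity, and would give a common source for the decidability of G\"odel modal logics.

There are reasons to doubt that such a result is available. Every closed set $V\subseteq[0,1]$ containing $0$ and $1$ determines a first-order G\"odel logic. This logic is not recursively enumerable when $V$ is countably infinite \cite{BPZ}, and it can be non-arithmetical \cite{Hajek}. Restrictions that give decidability classically also fail: over $[0,1]$, both the monadic fragment \cite{BCF} and the two-variable fragment \cite{Rybakov} are undecidable. The closest positive results concern smaller languages. Caicedo, Metcalfe, Rodr\'iguez, and Rogger \cite{CMRR} decide modal validity under regularity conditions on $V$. One-variable fragments are treated in \cite{CMRT}, and description logics over $[0,1]$, with suprema and infima required to be attained, in \cite{BDP}. To our knowledge it has remained open whether the guarded fragment is decidable, even over $[0,1]$, and whether the basic modal logic is decidable for every $V$.

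We answer both questions. \emph{For every $V$, validity of guarded sentences is \textsc{2exptime}-complete, and it is \textsc{exptime}-complete for each fixed width $w\geq2$} (Theorem~\ref{main}). These are the classical complexities. The language may contain equality, coimplication, loose guards, and finitely many truth constants. Suprema and infima need not be attained, and $V$ need not be computable in any sense. The algorithm depends on $V$ through a finite object, whose existence we prove non-constructively. For $V=[0,1]$ this object is not needed.

Our starting point is the treatment of G\"odel temporal logic by Aguilera, Di\'eguez, Fern\'andez-Duque, and McLean \cite{ADFM}. They discard truth values and retain only a short chain describing each instant, together with the way consecutive chains fit together. The result is a finite quasimodel, from which a true model is recovered by unwinding. Their last step embeds the resulting countable order into $[0,1]$, which is always possible. For general $V$ this step is the whole difficulty, since the unwinding may need more room than $V$ has. We express the room needed by an infinite term, which we call a \emph{pattern}. The patterns of finite quasimodels are well-quasi-ordered, so those that do not fit into $V$ are characterised by finitely many \emph{obstructions}. A small tree automaton can check that the obstructions are avoided.

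The argument applies to any linear order, and it also shows that $\ctls$ with order constraints is \textsc{2exptime}-complete over each of them (Theorem~\ref{ctl}). Over $\mathbb Z$, decidability is due to Carapelle, Kartzow, and Lohrey \cite{CKL} and the complexity to Demri and Quaas \cite{DQ}; unlike us, they allow arbitrary constants in the input. Segoufin and Toru\'nczyk \cite{ST} handle word automata over general linear orders under computability assumptions. Toru\'nczyk and Zeume \cite{TZ} handle tree automata with suprema and infima over a complete dense order.

Several further ingredients are borrowed. Tree-like models of guarded sentences come from Gr\"adel \cite{Gradel}. Replacing realisability by a regular condition that suffices on regular objects is an idea of Demri and D'Souza \cite{DD}, developed for trees over $\mathbb Z$ in \cite{LOS,DQ}. Beckmann, Goldstern, and Preining \cite{BGP} used well-quasi-orders to show that there are only countably many G\"odel logics. Obtaining algorithms from unknown finite obstruction sets is familiar from graph minor theory \cite{FL}.

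\subsubsection*{Structure of paper}
Section~\ref{SecBasic} defines the guarded language and its semantics. Section~\ref{SecPat} introduces patterns and proves that every linear order has a finite obstruction set. Section~\ref{SecQuasi} defines quasimodels and assigns a pattern to each. In Section~\ref{SecUnwind} we unwind a finite quasimodel that avoids the obstructions into a model, and in Section~\ref{SecFinite} we obtain such a quasimodel from any countermodel. Section~\ref{SecComplexity} derives the complexity of the guarded fragment, and Section~\ref{SecCTL} that of $\ctls$ with constraints.

\section{Syntax and semantics}\label{SecBasic}

A \define{G\"odel set} is a closed set $V\subseteq[0,1]$ containing $0$ and $1$. Fix one, together with a finite set $K$ of \define{truth constants} such that $\{0,1\}\subseteq K\subseteq V$. Signatures are relational, and an \define{atom} is a formula $R(\bar x)$ or $x=y$. The \define{guarded language} is given by
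\[
\varphi,\psi::=\kappa\mid A\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid\varphi\imp\psi\mid\varphi\dimp\psi\mid\exists\bar y\,(G\wedge\varphi)\mid\forall\bar y\,(G\imp\varphi).
\]
Here $\kappa\in K$, $A$ is an atom, and $\bar y$ is nonempty. The \define{guard} $G$ is a conjunction of atoms with the following property: whenever $y$ is in $\bar y$, and $x$ is in $\bar y$ or free in $G\wedge\varphi$, some conjunct of $G$ contains both $x$ and $y$. Guards consisting of one atom give the guarded fragment of \cite{ANB}; the general case is known as the loosely guarded fragment (see \cite{Gradel}). The \define{width} of a sentence is the least $w\geq1$ such that no subformula has more than $w$ free variables.

\begin{definition}[semantics]
A \define{$V$-model} is a nonempty set $M$ with a function $M^k\to V$ for each $k$-ary relation symbol. Formulas with parameters from $M$ receive values $\val\cdot\in V$. Constants and relational atoms have their given values, and $\val{a=b}$ is $1$ if $a=b$ and $0$ otherwise. The connectives $\wedge,\vee$ are minimum and maximum, the quantifiers $\exists,\forall$ are supremum and infimum, and
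\[
\val{\varphi\imp\psi}=\begin{cases}1&\text{if }\val\varphi\leq\val\psi,\\ \val\psi&\text{otherwise,}\end{cases}
\qquad
\val{\varphi\dimp\psi}=\begin{cases}0&\text{if }\val\varphi\leq\val\psi,\\ \val\varphi&\text{otherwise.}\end{cases}
\]
A sentence is \define{valid} if it has value $1$ in every $V$-model, and \define{falsifiable} otherwise.
\end{definition}

We write $\neg\varphi$ for $\varphi\imp0$ and $\Delta\varphi$ for $\neg(1\dimp\varphi)$, and we omit guards of the form $x=x$. The value of $\Delta\varphi$ is $1$ if $\val\varphi=1$ and $0$ otherwise. Thus $\varphi$ takes the value $1$ in some model exactly when $\neg\Delta\varphi$ is falsifiable. Likewise, $\varphi$ has value $1$ whenever $\psi$ does exactly when $\Delta\psi\imp\varphi$ is valid. Our upper bounds therefore cover satisfiability and finite entailment as well.

\section{Patterns and obstructions}\label{SecPat}

In this section we introduce a language for saying that an interval has enough room in it. Fix a finite set of \define{colours}. A \define{coloured chain} is a nonempty linear order in which each point $c$ has a colour $\col(c)$. We work with an arbitrary fixed coloured chain $L$. When discussing the guarded language, we take $L=V$, giving each $\kappa\in K$ the colour $\kappa$ and all other points the colour $*$.

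To deal with limits, we need intervals that reach slightly beyond an endpoint.

\begin{definition}[spans]
Let $C$ be a linear order, possibly empty. A \define{left end} over $C$ is $-\infty$ or a symbol $i$ or $i^-$ with $i\in C$. A \define{right end} is $+\infty$ or a symbol $j$ or $j^+$ with $j\in C$. The \define{base} of an end is obtained by erasing its superscript. A \define{span} of $C$ is a pair $J=(\xi,\zeta)$ of a left and a right end with bases $i\leq j$, other than a pair $(i,i)$. A point $h\in C$ is \define{interior} to $J$ if $i<h<j$. In that case the \define{parts} $J^h_1,\dots,J^h_7$ of $J$ at $h$ are, in order,
\[
(\xi,h),\quad(\xi,h^+),\quad(h^-,h),\quad(h^-,h^+),\quad(h,h^+),\quad(h^-,\zeta),\quad(h,\zeta).
\]
\end{definition}

A strictly increasing map $f$ acts on the spans of its domain by $f(i^\pm)=f(i)^\pm$ and $f(\pm\infty)=\pm\infty$. An \define{interval} is a span of $L$ without superscripts, and $(p',q')$ \define{contains} $(p,q)$ if $p'\leq p$ and $q\leq q'$. An \define{instance} of a span of $L$ is an interval obtained by replacing $i^-$ by some $u<i$ and $j^+$ by some $v>j$, where $u,v\in L\cup\{\pm\infty\}$. Inspecting the seven parts gives the following.
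\begin{itemize}
\item[$(\star)$] Let $h$ be interior to a span $J$ of $L$, and let $I$ be an instance of $J$. Then $h$ is interior to $I$, every instance of $I^h_k$ is an instance of $J^h_k$, and $I$ contains an instance of $I^h_k$.
\end{itemize}

\begin{definition}[patterns]
A \define{pattern} is a finite or infinite term built from a constant $\nil$, a binary symbol $\sqcap$, and a $7$-ary symbol $\pt_\gamma$ for each colour $\gamma$. It is \define{regular} if it has finitely many distinct subterms. For an interval $I$ and an ordinal $\alpha$, put $I\models_\alpha s$ if, for all $\beta<\alpha$:
\begin{itemize}
\item if $s=s_1\sqcap s_2$, then $I\models_\beta s_1$ and $I\models_\beta s_2$;
\item if $s=\pt_\gamma(s_1,\dots,s_7)$, then some point $c$ of colour $\gamma$ interior to $I$ (a \define{witness}) has $I^c_k\models_\beta s_k$ for all $k$.
\end{itemize}
For a span $J$, the notation $J\models_\beta s$ means that $I\models_\beta s$ for \emph{every} instance $I$ of $J$. We write $J\models s$ if $J\models_\alpha s$ for all $\alpha$, and $L\models s$ for $(-\infty,+\infty)\models s$.
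\end{definition}

The relations $\models_\alpha$ decrease with $\alpha$ and so eventually stabilise. Hence $\models$ satisfies the two clauses, as equivalences, with the subscripts removed. For example, the regular pattern $t=\pt_\gamma(\nil,\dots,\nil,t)$ asks for an infinite ascending sequence of points of colour $\gamma$. Placing $\pt_\gamma(\nil,\dots,\nil)$ in the third argument of $\pt_\gamma$ asks for a witness that is a limit from below of such points.

\begin{definition}[embedding]
Let $\emb$ be the largest relation on patterns such that whenever $s\emb t$, there is a subterm $t'$ of $t$ (possibly $t$ itself) with the same head symbol as $s$, whose arguments satisfy $s_k\emb t'_k$ for all $k$.
\end{definition}

If $s$ embeds in a subterm of $t$, then it embeds in $t$. It follows that if $t\emb r$, then every argument of $t$, and hence every subterm of $t$, embeds in $r$. Consequently the composite of $\emb$ with itself satisfies the defining condition, as does the identity. So $\emb$ is a quasi-order.

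\begin{lem}\label{basic}
Let $I,I'$ be intervals.
\begin{enumerate}
\item If $I\models_\alpha s$ and $I'$ contains $I$, then $I'\models_\alpha s$.
\item If $I\models t$, then $I\models t'$ for every subterm $t'$ of $t$.
\item If $I\models t$ and $s\emb t$, then $I\models s$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, use induction on $\alpha$ and keep the same witness $c$: each instance of $(I')^c_k$ contains an instance of $I^c_k$. For the second, it suffices to consider the arguments of $t$, to which $(\star)$ and the first claim apply.

For the third, we show $I\models_\alpha s$ by induction on $\alpha$, for all $I,s,t$ at once. Take $t'$ as in the definition of $\emb$, so that $I\models t'$ by the second claim. For $\beta<\alpha$, the induction hypothesis lets us replace each $\models t'_k$ in the clause for $t'$ by $\models_\beta s_k$. This gives $I\models_\alpha s$.
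\end{proof}

We refer to the first claim as \define{monotonicity}. Recall that a sequence $t_0,t_1,\dots$ in a quasi-order is \define{bad} if there are no $m<n$ with $t_m\leq t_n$, and that a \define{well-quasi-order} (wqo) has no infinite bad sequence. Finite products and finite disjoint unions of wqos are wqos. By Higman's lemma \cite{Higman}, so are the finite subsets of a wqo, where $P\leq P'$ means that each member of $P$ is below a member of $P'$.

The next fact is an elementary relative of Nash-Williams's theorem on infinite trees \cite{NW65}. We prove it by his minimal bad sequence argument \cite{NW63}.

\begin{prop}\label{wqo}
The regular patterns are well-quasi-ordered by $\emb$.
\end{prop}
\begin{proof}
Suppose not. Choose a bad sequence $t_0,t_1,\dots$ in which each $t_n$ has as few distinct subterms as is possible for a bad sequence beginning with $t_0,\dots,t_{n-1}$. Call a subterm $r$ of $t_n$ \emph{recurrent} if $t_n$ is a subterm of $r$, and \emph{lower} otherwise. A lower subterm has fewer distinct subterms than $t_n$.

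The set $A$ of all lower subterms of all the $t_n$ is a wqo. Indeed, suppose $r_0,r_1,\dots$ is bad, with $r_k$ lower in $t_{n_k}$. After discarding an initial segment we may assume that $n_0\leq n_k$ for all $k$. Since $t_m\emb r_k$ implies $t_m\emb t_{n_k}$, the sequence $t_0,\dots,t_{n_0-1},r_0,r_1,\dots$ is bad. This contradicts the choice of $t_{n_0}$.

The \emph{shape} of a recurrent subterm of $t_n$ consists of its head symbol and its list of arguments, with each recurrent argument replaced by a new symbol $\bullet$. Compare shapes with the same head argument by argument, using $\emb$ on $A$ and making $\bullet$ comparable only with itself. This is a wqo. Hence there are $m<n$ such that every shape arising from $t_m$ is below a shape arising from $t_n$.

Let $Z$ consist of $\emb$ together with all pairs $(r,r')$ with $r$ recurrent in $t_m$ and $r'$ recurrent in $t_n$. Given such a pair, choose $r''$ recurrent in $t_n$ whose shape is above that of $r$. Then $r''$ is a subterm of $r'$, it has the same head as $r$, and corresponding arguments of $r$ and $r''$ are related by $Z$. So $Z$ satisfies the condition defining $\emb$. Thus $t_m\emb t_n$, a contradiction.
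\end{proof}

\begin{corollary}\label{obstructions}
There is a finite set $\Omega$ of regular patterns, each failing in $L$, such that a regular pattern holds in $L$ if and only if no member of $\Omega$ embeds in it.
\end{corollary}
\begin{proof}
By Lemma~\ref{basic}, the regular patterns failing in $L$ form an upward closed set. In a wqo, such a set is the upward closure of finitely many of its members.
\end{proof}

We fix such an $\Omega$ and call its members \define{obstructions}. The set $\sub(\Omega)$ of their subterms is finite and depends only on $L$.

Different instances of a span may require different witnesses. The following lemma will let us work with a single instance.

\begin{lem}[stabilisation]\label{stable}
Let $\Theta$ be a finite set of patterns closed under subterms, and let $a\in L$. There are $\lambda(a)<a<\rho(a)$ in $L\cup\{\pm\infty\}$ such that for all $s\in\Theta$ and all $p\leq a\leq q$ in $L\cup\{\pm\infty\}$,
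\[
(\lambda(a),q)\models s\ \text{ implies }\ (a^-,q)\models s,
\qquad
(p,\rho(a))\models s\ \text{ implies }\ (p,a^+)\models s.
\]
\end{lem}
\begin{proof}
By symmetry we need only find $\lambda=\lambda(a)$. For $s=\pt_\gamma(s_1,\dots,s_7)\in\Theta$, put $s^\circ=\pt_\gamma(s_1,\dots,s_5,\nil,\nil)$. For each $s^\circ$ that fails in some $(u,a)$, choose one such $u$. Let $\lambda$ be the greatest of the chosen points, or $-\infty$ if there are none. By monotonicity, any $s^\circ$ that holds in $(\lambda,a)$ holds in $(u,a)$ for all $u<a$.

We prove by induction on $\alpha$ that, for all $s\in\Theta$ and $u<a\leq q$, if $(\lambda,q)\models s$ then $(u,q)\models_\alpha s$. The cases of $\nil$ and $\sqcap$ are immediate. So let $s=\pt_\gamma(s_1,\dots,s_7)$ have the witness $c$ in $(\lambda,q)$, and let $\beta<\alpha$.

If $c\geq a$, we use $c$ as the witness in $(u,q)$. Only the first two parts change. We have $(\lambda,c)\models s_1$ and $(\lambda,v)\models s_2$ for all $v>c$, so the induction hypothesis gives $(u,c)\models_\beta s_1$ and $(u,c^+)\models_\beta s_2$.

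If $c<a$, then $(\lambda,a)\models s^\circ$. Hence $(u,a)\models s^\circ$, with some witness $c'$. We use $c'$ in $(u,q)$, and the first five parts are as required. Each instance of the last two parts has the form $(u',q)$ with $u'<a$. Since $(\lambda,q)$ satisfies $s_6$ and $s_7$ by Lemma~\ref{basic}, the induction hypothesis gives $(u',q)\models_\beta s_6$ and $(u',q)\models_\beta s_7$.
\end{proof}

\section{Labelled systems and quasimodels}\label{SecQuasi}

Before defining quasimodels, we note that finite models will not suffice, and that the choice of $V$ matters. The following example is well known.

\begin{prop}
The sentence $\exists x\,(P(x)\imp\forall y\,P(y))$ has value $1$ in every finite model. It is falsifiable if and only if $V$ contains an infinite descending sequence.
\end{prop}
\begin{proof}
Let $m$ be the infimum of the values of $P$. The sentence has value $1$ if $m$ is attained, and value $m<1$ otherwise.
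\end{proof}

Infinite chains can also be forced without any unattained infimum or supremum. The formula $\neg\Delta(\psi\imp\varphi)$, which we write $\varphi\prec\psi$, expresses $\val\varphi<\val\psi$. For a nullary symbol $Q$, the sentence
\[
(Q\prec1)\wedge\forall x\,\exists y\,\bigl(R(x,y)\wedge(P(x)\prec P(y))\wedge(P(y)\prec Q)\bigr)
\]
can take the value $1$ only if $V$ has an infinite ascending sequence bounded away from $1$. The set $\{1-1/n\mid n\geq1\}\cup\{1\}$ has no such sequence, although it has arbitrarily long finite chains. So quasimodels must satisfy a global condition. We first describe their order-theoretic part.

\begin{definition}[labelled systems]
A \define{labelled system} of degree $d$ is a set of nodes with a distinguished root. Each node $n$ has a finite coloured chain $C_n$ and $d$ numbered outgoing edges. Each edge $n\to n'$ has a \define{link}, which is a partial, strictly increasing, colour-preserving map $f$ from $C_n$ to $C_{n'}$. An edge may also have a \define{tag} $(i,j)$, where $i\in\dom f$, $j\in C_{n'}\setminus\ran f$, and no point of $\ran f$ lies strictly between $j$ and $f(i)$. The tag is a \define{left tag} if $j<f(i)$, and a \define{right tag} otherwise.
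\end{definition}

A link says which values are carried along the edge. A tag asks that the value of $j$ can be chosen arbitrarily close to that of $i$.

\begin{definition}[admissibility]\label{DefTau}
For each node $n$ and each span $J$ of $C_n$, the pattern $\tau_n(J)$ is $t_1\sqcap(t_2\sqcap\dots\sqcap(t_m\sqcap\nil))$, where the \define{conjuncts} $t_1,\dots,t_m$ are the following.
\begin{enumerate}[label=(P\arabic*)]
\item For each $h\in C_n$ interior to $J$, the pattern $\pt_{\col(h)}(\tau_n(J^h_1),\dots,\tau_n(J^h_7))$.
\item For each edge $n\to n'$ with link $f$ such that $J$ is a span of $\dom f$, the pattern $\tau_{n'}(f(J))$.
\item For each edge as in (P2) with a left tag $(i,j)$ such that $J=(i^-,\zeta)$, the pattern
\[\pt_{\col(j)}(\nil,\nil,\tau_{n'}(H^j_3),\dots,\tau_{n'}(H^j_7)),\quad\text{where }H=(-\infty,f(\zeta)).\]
\item For each edge as in (P2) with a right tag $(i,j)$ such that $J=(\xi,i^+)$, the pattern
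\[\pt_{\col(j)}(\tau_{n'}(H^j_1),\dots,\tau_{n'}(H^j_5),\nil,\nil),\quad\text{where }H=(f(\xi),+\infty).\]
\end{enumerate}
The conjuncts are listed by clause, and then by the order of $C_n$ or by edge number. If there are none, $\tau_n(J)=\nil$. The \define{pattern of the system} is $\tau_{\mathrm{root}}(-\infty,+\infty)$. The system is \define{admissible} if no obstruction embeds in its pattern.
\end{definition}

Every right-hand side begins with a function symbol, so these equations determine the patterns uniquely. Unravelling a system into a tree, or replacing its chains by isomorphic copies, does not change its pattern. In a finite system, the patterns $\tau_n(J)$ have only finitely many subterms between them.

We now add formulas. Fix a guarded sentence $\varphi$ of width $w$, and a set of $2w$ \define{names}. For a set $B$ of names, let $\Sigma(B)$ consist of the constants in $K$ and all results of substituting names from $B$ for the free variables of a subformula of $\varphi$. If $|B|\leq w$, then $\Sigma(B)$ has at most
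\[N=|\varphi|\cdot w^w+|K|\]
members. The following is our counterpart of the moments of \cite{ADFM}.

\begin{definition}[moments]
A \define{moment} is a triple $(B,C,\ell)$, where $B$ is a nonempty set of at most $w$ names, $C$ is a coloured chain, and $\ell\colon\Sigma(B)\to C$ is a surjection with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item The map $\ell$ is strictly increasing on $K$, and $\ell(0),\ell(1)$ are the endpoints of $C$. Each $\ell(\kappa)$ has colour $\kappa$, and all other points have colour $*$.
\item The map $\ell$ commutes with $\wedge,\vee,\imp,\dimp$, computed in $C$. It sends $b=b'$ to $\ell(1)$ if $b,b'$ are the same name, and to $\ell(0)$ otherwise.
\item For all tuples $\bar b$ from $B$, we have $\ell(\theta(\bar b))\leq\ell(\exists\bar y\,\theta)$ if $\exists\bar y\,\theta\in\Sigma(B)$, and $\ell(\theta(\bar b))\geq\ell(\forall\bar y\,\theta)$ if $\forall\bar y\,\theta\in\Sigma(B)$.
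\end{enumerate}
\end{definition}

\begin{definition}[quasimodels]
A \define{quasimodel} is a labelled system of degree $N$ in which each $C_n$ is the chain of a specified moment $(B_n,C_n,\ell_n)$, subject to two conditions.
\begin{enumerate}[label=(Q\arabic*)]
\item The link of each edge $n\to n'$ is $\{(\ell_n(\psi),\ell_{n'}(\psi))\mid\psi\in\Sigma(B_n\cap B_{n'})\}$.
\item For each $\chi\in\Sigma(B_n)$ of the form $\exists\bar y\,\theta$ or $\forall\bar y\,\theta$, there are an edge $n\to n'$ with $\chi\in\Sigma(B_{n'})$ and a tuple $\bar b$ from $B_{n'}$ such that either $\ell_{n'}(\theta(\bar b))=\ell_{n'}(\chi)$, or the edge has the tag $(\ell_n(\chi),\ell_{n'}(\theta(\bar b)))$.
\end{enumerate}
The quasimodel \define{falsifies} $\varphi$ if $\ell_{\mathrm{root}}(\varphi)<\ell_{\mathrm{root}}(1)$.
\end{definition}

\section{From finite quasimodels to models}\label{SecUnwind}

In this section we unwind a finite admissible quasimodel into a $V$-model. The main task is to choose values for each chain while leaving enough room for all later choices. That task does not involve formulas, so we begin with an arbitrary finite admissible labelled system.

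\begin{definition}
A \define{placement} for a node $n$ is a partial, strictly increasing, colour-preserving map $\pi$ from $C_n$ to $L$ such that $\pi(J)\models\tau_n(J)$ for every span $J$ of $\dom\pi$.
\end{definition}

Restrictions of placements are placements. The pattern of the system is regular, so it holds in $L$ by Corollary~\ref{obstructions}. In other words, \emph{the empty map is a placement for the root}.

Apply Lemma~\ref{stable} to the set of all subterms of the patterns $\tau_n(J)$, obtaining functions $\lambda$ and $\rho$. Given a placement $\pi$ and an end $\xi$ over $\dom\pi$, let $\hat\xi$ be $\lambda(\pi(i))$ if $\xi=i^-$, be $\rho(\pi(i))$ if $\xi=i^+$, and be $\pi(\xi)$ otherwise.

\begin{lem}\label{extend}
Every placement for $n$ extends to a placement defined on all of $C_n$.
\end{lem}
\begin{proof}
It suffices to extend a placement $\pi$ to one new point $h$. Let $X$ be the set of left ends over $\dom\pi$ with base below $h$, and $Y$ the set of right ends over $\dom\pi$ with base above $h$. Both sets are finite and nonempty. For $\xi\in X$ and $\zeta\in Y$, the interval $(\hat\xi,\hat\zeta)$ is an instance of $\pi(\xi,\zeta)$. It therefore satisfies the conjunct (P1) of $\tau_n(\xi,\zeta)$ for $h$, with some witness $c_{\xi\zeta}$. We send $h$ to
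\[c=\max_{\xi\in X}\,\min_{\zeta\in Y}\,c_{\xi\zeta}.\]
For each $\xi$ there is a $\zeta$ with $c_{\xi\zeta}\leq c$, and for each $\zeta$ there is a $\xi$ with $c\leq c_{\xi\zeta}$. Thus $\hat\xi<c<\hat\zeta$ for all $\xi,\zeta$, and the extended map is strictly increasing. Since $c$ is one of the witnesses, it has the colour of $h$, and the conditions for $(h^-,h)$, $(h^-,h^+)$, and $(h,h^+)$ hold.

Now let $\xi\in X$, and choose $\zeta$ with $c_{\xi\zeta}\leq c$. Monotonicity gives $(\hat\xi,c)\models\tau_n(\xi,h)$ and $(\hat\xi,v)\models\tau_n(\xi,h^+)$ for all $v>c$. If $\xi=i^-$, then $c>\pi(i)$, so Lemma~\ref{stable} lets us replace $\hat\xi$ by $\pi(i)^-$ in both statements. This gives the conditions for $(\xi,h)$ and $(\xi,h^+)$. The only remaining new spans are $(h^-,\zeta)$ and $(h,\zeta)$ with $\zeta\in Y$, which are treated symmetrically.
\end{proof}

Call total placements $\pi$ for $n$ and $\pi'$ for $n'$ \define{compatible} along an edge $n\to n'$ with link $f$ if $\pi'(f(i))=\pi(i)$ for all $i\in\dom f$.

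\begin{lem}\label{step}
Let $\pi$ be a total placement for $n$, and let $n\to n'$ be an edge. Then there is a compatible total placement $\pi'$ for $n'$. If the edge has a left tag $(i,j)$ and $u<\pi(i)$, we can arrange that $u<\pi'(j)<\pi(i)$. The symmetric statement holds for right tags.
\end{lem}
\begin{proof}
Let $f$ be the link. By (P2), the map $\pi_0=\pi\circ f^{-1}$ is a placement for $n'$, so the first claim follows from Lemma~\ref{extend}.

Suppose that $(i,j)$ is a left tag. Extend $\pi_0$ to a placement $\pi_1$ with domain $\ran f\cup\{j\}$, and put $u'=\max\{u,\pi_1(j)\}$. Then $u'<\pi(i)$. Let $Y$ be the set of right ends over $\dom f$ with base at least $i$. For $\zeta\in Y$, the interval $(u',\hat\zeta)$ is an instance of $\pi(i^-,\zeta)$. So it satisfies the conjunct (P3) for our edge, with some witness $c_\zeta$. Let $c=\min_{\zeta\in Y}c_\zeta$. As $i\in Y$, we have $u'<c<\pi(i)$.

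We claim that $\pi_0\cup\{j\mapsto c\}$ is a placement. It is strictly increasing because $\pi_1(j)<c<\pi(i)$ and no point of $\ran f$ lies between $j$ and $f(i)$. Since $c$ is one of the witnesses, it has the colour of $j$, and the conditions for $(j^-,j)$, $(j^-,j^+)$, and $(j,j^+)$ hold. For $\xi$ with base below $j$, the conditions for $(\xi,j)$ and $(\xi,j^+)$ are inherited from $\pi_1$ by monotonicity.

The remaining new spans are $(j^-,f(\zeta))$ and $(j,f(\zeta))$ with $\zeta\in Y$. Since $c\leq c_\zeta$, monotonicity gives
\[(c^-,\hat\zeta)\models\tau_{n'}(j^-,f(\zeta))\qquad\text{and}\qquad(c,\hat\zeta)\models\tau_{n'}(j,f(\zeta)).\]
If $\zeta=k^+$, then $c<\pi(k)$, so Lemma~\ref{stable} lets us replace $\hat\zeta$ by $\pi(k)^+$. This proves the claim, and Lemma~\ref{extend} now supplies $\pi'$.
\end{proof}

Now suppose that the system is a quasimodel and $L=V$. We build a tree $T$ in which each vertex $z$ carries a node $n_z$ and a total placement $\pi_z$ for $n_z$. The root of $T$ carries the root of the quasimodel and any total placement. A vertex $z$ has one child for each edge $n_z\to n'$ and each total placement for $n'$ compatible with $\pi_z$ along that edge. Write $B_z$ for $B_{n_z}$, and put
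\[v_z(\psi)=\pi_z(\ell_{n_z}(\psi))\qquad(\psi\in\Sigma(B_z)).\]

The domain $M$ consists of the pairs $(z,b)$ with $b\in B_z$, modulo the equivalence relation generated by identifying $(z,b)$ and $(z',b)$ when $z,z'$ are adjacent and $b\in B_z\cap B_{z'}$. We say that the class $[z,b]$ \define{occurs} at $z$. Each element has a single name, and the vertices at which it occurs form a connected subset of $T$. Applying (Q1) along the path between two vertices, we obtain:
\begin{itemize}
\item[$(\dagger)$] If $\psi\in\Sigma(B_z)$, and $[z,b]$ occurs at $z'$ for every name $b$ in $\psi$, then $v_z(\psi)=v_{z'}(\psi)$.
\end{itemize}
Let $\psi^z$ be the result of replacing each name $b$ in $\psi$ by $[z,b]$. For relational atoms $A\in\Sigma(B_z)$, put $\val{A^z}=v_z(A)$; this is well defined by $(\dagger)$. Give all other relational atoms the value $0$.

\begin{lem}\label{truth}
For every vertex $z$ and every $\psi\in\Sigma(B_z)$, we have $\val{\psi^z}=v_z(\psi)$.
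\end{lem}
\begin{proof}
We use induction on $\psi$. The map $\pi_z$ is strictly increasing and sends each $\ell_{n_z}(\kappa)$ to $\kappa$. So constants, atoms, and connectives are covered by (M1), (M2), and the definition of $M$.

Let $\psi=\exists\bar y\,\theta$, with guard $G$. We first show that $\val{\theta^z(\bar a)}\leq v_z(\psi)$ for every tuple $\bar a$ from $M$. This is clear if $\val{G^z(\bar a)}=0$. Otherwise every conjunct of $G^z(\bar a)$ has positive value, so its arguments occur at a common vertex. The parameters of $\psi^z$ all occur at $z$. By the condition on guards, any two parameters of $\theta^z(\bar a)$ therefore occur at a common vertex. Finitely many pairwise intersecting connected subsets of a tree have a common point, so all these parameters occur at one vertex $z'$. If $\bar b$ is the tuple of names of $\bar a$, then the induction hypothesis, (M3), and $(\dagger)$ give
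\[\val{\theta^z(\bar a)}=v_{z'}(\theta(\bar b))\leq v_{z'}(\psi)=v_z(\psi).\]

Hence $u=\val{\psi^z}$ is at most $v_z(\psi)$. Suppose that it is strictly smaller, and take the edge and the tuple $\bar b$ given by (Q2). If the first alternative of (Q2) holds, any child $z'$ along that edge has $v_{z'}(\theta(\bar b))=v_z(\psi)>u$, and such a child exists by Lemma~\ref{step}. If the second holds, the tag is a left tag by (M3), and Lemma~\ref{step} gives a child $z'$ with $v_{z'}(\theta(\bar b))>u$. In both cases $\psi^{z'}=\psi^z$, so the induction hypothesis yields $\val{\psi^z}>u$, a contradiction.

The universal case is the order dual, since a guard of value $0$ gives $\theta$ the value $1$.
\end{proof}

Applying the lemma to $\varphi$ at the root gives the result of this section.

\begin{prop}\label{sound}
If a finite admissible quasimodel falsifies $\varphi$, then $\varphi$ is falsifiable.
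\end{prop}

When $V=[0,1]$, density and (M1) show that the conclusion of Lemma~\ref{step} holds for \emph{all} total, strictly increasing, colour-preserving maps. Using these maps as placements, one can unwind any quasimodel. For this $V$, the admissibility test can therefore be omitted from the algorithm below.

\section{From models to finite quasimodels}\label{SecFinite}

We obtain a finite quasimodel from a countermodel in two steps. First we extract an infinite admissible quasimodel. Then we show that admissibility is recognised by a tree automaton, which lets us pass to a finite one.

The first step needs care. An unattained supremum has infinitely many approximants, which may all behave differently, and we can keep only one. We will keep one that is so close to the supremum that the obstructions cannot tell the difference.

\begin{lem}\label{close}
Let $C\subseteq L$ be finite and $i\in C$. There is $l=l(C,i)<i$ in $L\cup\{-\infty\}$ such that no point of $C$ lies strictly between $l$ and $i$, and
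\[(l,\zeta)\models_\alpha s\quad\text{implies}\quad(i^-,\zeta)\models_\alpha s\]
for all spans $(i^-,\zeta)$ of $C$, all $s\in\sub(\Omega)$, and all $\alpha$. Symmetrically, there is $r(C,i)>i$ for the spans $(\xi,i^+)$.
\end{lem}
\begin{proof}
There are finitely many pairs $(\zeta,s)$ with $(i^-,\zeta)\not\models s$. For each, let $\alpha_0$ be least with $(i^-,\zeta)\not\models_{\alpha_0}s$, and choose $u<i$ with $(u,\zeta)\not\models_{\alpha_0}s$. Let $l$ be the greatest among these points $u$, the points of $C$ below $i$, and $-\infty$. If $(i^-,\zeta)\not\models_\alpha s$, then $\alpha\geq\alpha_0$, and monotonicity gives $(l,\zeta)\not\models_\alpha s$.
\end{proof}

A labelled system is \define{concrete} if each $C_n$ is a subset of $L$ with the inherited order and colours, each link is a partial identity, and each tag $(i,j)$ on an edge leaving $n$ satisfies $l(C_n,i)<j<r(C_n,i)$.

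\begin{lem}\label{concrete}
Every concrete labelled system is admissible.
\end{lem}
\begin{proof}
The \emph{tails} of $t_1\sqcap(\dots\sqcap(t_m\sqcap\nil))$ are the terms $t_k\sqcap(\dots\sqcap(t_m\sqcap\nil))$ for $1\leq k\leq m$. Say that a span $J$ of $L$ \emph{owns} $t$ if $t=\nil$, or if $t$ is a conjunct or a tail of $\tau_n(J)$ for some $n$ such that $J$ is a span of $C_n$. As links are partial identities, a conjunct of type (P2) is just $\tau_{n'}(J)$. It follows that if $J$ owns $t_1\sqcap t_2$, then it owns $t_1$ and $t_2$.

If $J$ owns $\pt_\gamma(t_1,\dots,t_7)$, then there are a span $H$ of $L$ and a point $h$ of colour $\gamma$ interior to $H$ such that
\begin{enumerate}[label=(\alph*)]
\item $H\models_\alpha s$ implies $J\models_\alpha s$, for all $s\in\sub(\Omega)$ and all $\alpha$;
\item $H^h_k$ owns $t_k$ for each $k$.
\end{enumerate}
For (P1), take $H=J$ and the given $h$. For (P3), take $H=(l(C_n,i),\zeta)$ and $h=j$; then $h$ is interior by concreteness, and (a) is Lemma~\ref{close}. The case of (P4) is symmetric.

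We claim that if $J$ owns $t$, $s\in\sub(\Omega)$, and $s\emb t$, then $J\models_\alpha s$ for all $\alpha$. We use induction on $\alpha$, with a side induction on the depth in $t$ of a subterm $t'$ witnessing $s\emb t$.

Suppose that the depth is $0$, so that $s$ and $t$ have the same head and $s_k\emb t_k$ for all $k$. For $\nil$ there is nothing to prove, and for $\sqcap$ we apply the main induction hypothesis to the two arguments. For $\pt_\gamma$, (b) and the main induction hypothesis give $H^h_k\models_\beta s_k$ for all $k$ and all $\beta<\alpha$. By $(\star)$, the point $h$ is then a witness in every instance of $H$. So $H\models_\alpha s$, and (a) applies.

Suppose that the depth is positive. Then $s\emb t_k$ for some argument $t_k$, with a witnessing subterm at smaller depth. If $t=t_1\sqcap t_2$, the side induction hypothesis gives $J\models_\alpha s$ directly. If $t$ has head $\pt_\gamma$, it gives $H^h_k\models_\alpha s$. Then $H\models_\alpha s$ by $(\star)$ and monotonicity, and again (a) applies. This proves the claim.

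The span $(-\infty,+\infty)$ owns the pattern of the system. An obstruction that embeds in this pattern would therefore hold in $L$, which is impossible.
\end{proof}

\begin{lem}\label{extract}
If $\varphi$ is falsifiable, then it is falsified by an admissible quasimodel whose underlying graph is the full $N$-ary tree.
\end{lem}
\begin{proof}
Let $M$ be a $V$-model with $\val\varphi<1$. We give each node $n$ a nonempty set $B_n$ of at most $w$ names and an injection $g_n\colon B_n\to M$. We let $\ell_n(\psi)$ be the value of $\psi$ when its names are interpreted by $g_n$, and let $C_n\subseteq V$ be the range of $\ell_n$. This always defines a moment. At the root, we name a single arbitrary element.

Given $n$, we use one outgoing edge for each $\chi\in\Sigma(B_n)$ of the form $\exists\bar y\,\theta$ or $\forall\bar y\,\theta$. Put $i=\ell_n(\chi)$. If some tuple $\bar a$ gives $\theta$ the value $i$, choose it and leave the edge untagged. Otherwise $i$ is an unattained supremum or infimum. We can then choose $\bar a$ giving $\theta$ a value $j\neq i$ with $l(C_n,i)<j<r(C_n,i)$, and we tag the edge with $(i,j)$.

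The elements named in $\chi$ and the elements of $\bar a$ number at most $w$ in total. These are the elements named at the child $n'$. Those in $\ran g_n$ keep their names, and the others receive distinct names outside $B_n$. Since $g_n$ and $g_{n'}$ agree on $B_n\cap B_{n'}$, the relation in (Q1) is a partial identity, which we take as the link. The tag, if present, is legitimate: by Lemma~\ref{close}, the only point of $C_n$ strictly between $l(C_n,i)$ and $r(C_n,i)$ is $i$. Unused edges lead, without tags, to children with the same $B_n$ and $g_n$.

The result is a concrete quasimodel falsifying $\varphi$. It is admissible by Lemma~\ref{concrete}.
\end{proof}

For the second step we use the following standard facts about alternating parity automata on labelled full $d$-ary trees. A tree is \define{regular} if it has finitely many distinct subtrees.

\begin{thm}[{\cite{MS,EJ,Rabin}}]\label{automata}
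Alternating parity tree automata are closed under complement and intersection with at most a linear increase in the number of states. Emptiness of an automaton with $m$ states and total size $S$ is decidable in time $\poly(S)\cdot2^{\poly(m,d)}$. An automaton that accepts some tree accepts a regular tree.
\end{thm}

Consider labelled systems on the full $d$-ary tree whose chains are initial segments of $\{1,\dots,k\}$. We code such a system over a finite alphabet $\Lambda$. The letter at a node specifies its chain, the chains of its children, and the links and tags of its outgoing edges. It may carry further information.

\begin{lem}\label{recognise}
One can construct, in time $\poly(|\Lambda|)\cdot2^{\poly(k,d)}$, an alternating parity automaton with $O(k^2)$ states that accepts the code of a system if and only if the system is admissible.
\end{lem}
\begin{proof}
Consider the following game on pairs $(s,t)$ of patterns. Eve may \emph{skip}, replacing $t$ by one of its arguments. If $s$ and $t$ have the same head, she may instead \emph{match}; Adam then chooses an argument position $e$, and play moves to $(s_e,t_e)$. A player who cannot move loses, and Eve wins an infinite play if she matches infinitely often. If $s\emb t$, the definition of $\emb$ gives her a winning strategy. Conversely, a winning strategy must match after finitely many skips, so her winning positions satisfy the condition defining $\emb$. Thus Eve wins from $(s,t)$ exactly when $s\emb t$.

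We simulate this game with states $(s,J,\varepsilon)$, where $s\in\sub(\Omega)$, $J$ is a span of $\{1,\dots,k\}$, and $\varepsilon\in\{0,1\}$. At a node $n$, this state stands for the position $(s,\tau_n(J))$. To obtain its transition, unfold the game along Definition~\ref{DefTau} until it ends or reaches an expression $\tau_{n'}(J')$ belonging to a child. Eve's choices become disjunctions and Adam's become conjunctions. On reaching a child, we set $\varepsilon=1$ if and only if a match occurred during this unfolding.

The unfolding depends only on $s$, $J$, and the letter at $n$. Each passage through (P1) decreases the number of points of $C_n$ interior to the current span, and each conjunction has at most $k+2d$ conjuncts. So the unfolding has depth $\poly(k,d)$ and bounded branching.

Require $\varepsilon=1$ infinitely often, and begin by letting Eve choose an obstruction, with $J=(-\infty,+\infty)$. This B\"uchi automaton accepts the code of a system exactly when the system is inadmissible. Its complement is the required automaton.
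\end{proof}

\begin{prop}\label{equiv}
One can construct, in time $2^{\poly(N)}$, an alternating parity automaton $\mathcal A_\varphi$ on $N$-ary trees with $\poly(N)$ states such that the following are equivalent:
\begin{enumerate}
\item $\varphi$ is falsifiable;
\item $\mathcal A_\varphi$ accepts some tree;
\item $\varphi$ is falsified by a finite admissible quasimodel.
\end{enumerate}
\end{prop}
\begin{proof}
Up to isomorphism, the chain of a moment is an initial segment of $\{1,\dots,N\}$, so a moment can be written with $\poly(N)$ bits. Let a letter consist of a moment, a moment for each of the $N$ children, and links and tags satisfying (Q1) and (Q2). The letters can be listed in time $2^{\poly(N)}$.

The automaton checks that the root falsifies $\varphi$, and that the moment at each child is the one announced by its parent. The latter check can be made bit by bit, using $\poly(N)$ states. It also runs the automaton of Lemma~\ref{recognise}. Thus it accepts exactly the codes of admissible quasimodels on the full $N$-ary tree that falsify $\varphi$.

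By Lemma~\ref{extract}, (1) implies (2). If (2) holds, then $\mathcal A_\varphi$ accepts a regular tree. Identifying nodes with equal subtrees gives a finite quasimodel with the same pattern, so (3) holds. Finally, (3) implies (1) by Proposition~\ref{sound}.
\end{proof}

\section{2EXPTIME completeness}\label{SecComplexity}

Gr\"adel \cite{Gradel} proved that satisfiability, and hence validity, for the classical guarded fragment is \textsc{2exptime}-complete, and that it is \textsc{exptime}-complete for two variables. We transfer the lower bounds by a negative translation, as is done for temporal logic in \cite{ADFM}.

Write a classical guarded sentence $\varphi$ using only $\neg$, $\wedge$, and guarded universal quantifiers. Let $\varphi^\bullet$ be the result of replacing each occurrence of an atom $A$, other than as a guard, by $\neg\neg A$.

\begin{lem}\label{hard}
The sentence $\varphi$ is classically valid if and only if $\varphi^\bullet$ is valid over $V$.
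\end{lem}
\begin{proof}
Given a $V$-model, form the classical structure in which an atom holds when its value is positive. Every classical structure arises in this way. By induction, $\psi^\bullet$ has value $1$ where $\psi$ holds in this structure, and value $0$ elsewhere. In the quantifier step, $G\imp\psi^\bullet$ has value $0$ if $\val G>0$ and $\val{\psi^\bullet}=0$, and value $1$ otherwise.
\end{proof}

\begin{thm}\label{main}
For every G\"odel set $V$ and every finite set of truth constants, validity of guarded sentences is \textsc{2exptime}-complete. For each fixed $w\geq2$, validity of guarded sentences of width at most $w$ is \textsc{exptime}-complete. The lower bounds hold with atomic guards, without $\dimp$, and with $0$ as the only truth constant used.
\end{thm}
\begin{proof}
By Proposition~\ref{equiv} and Theorem~\ref{automata}, falsifiability is decidable in time $2^{\poly(N)}$. The number $N=|\varphi|\cdot w^w+|K|$ is at most $2^{\poly(|\varphi|)}$, and it is linear in $|\varphi|$ when $w$ is fixed. The lower bounds follow from Lemma~\ref{hard}, since the translation preserves width.
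\end{proof}

The G\"odel modal logic over $V$ has a $V$-valued accessibility relation $R$. It interprets $\Box\psi$ and $\Diamond\psi$ at $x$ as $\forall y\,(R(x,y)\imp\psi(y))$ and $\exists y\,(R(x,y)\wedge\psi(y))$. In the \define{crisp} variant, $R$ takes only the values $0$ and $1$. The next result shows that the regularity conditions of \cite{CMRR} are not needed for the decidability of these logics.

\begin{corollary}
For every G\"odel set $V$, validity and global consequence from finitely many premises are decidable in \textsc{exptime} for the G\"odel modal logic over $V$ and for its crisp variant. This remains true with $\dimp$, a fixed finite set of truth constants, converse modalities, and universal modalities.
\end{corollary}
\begin{proof}
All these operators translate into guarded formulas whose subformulas have at most two free variables. A formula $\chi$ is a global consequence of $\psi$ exactly when $\Delta\forall x\,\psi(x)\imp\forall x\,\chi(x)$ is valid. For the crisp variant, conjoin $\forall xy\,(R(x,y)\imp\Delta R(x,y))$ to the antecedent. This sentence has value $1$ if $R$ is crisp and $0$ otherwise.
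\end{proof}

\section{Branching time over arbitrary linear orders}\label{SecCTL}

Our results on labelled systems hold for every coloured chain $L$, whether or not it is complete or embeds in the reals. We finish with an application that uses this generality.

The logic $\ctls(L)$ is interpreted on serial Kripke structures in which each state also assigns elements of $L$ to a set of variables. It extends $\ctls$ with atomic path formulas
\[\mathsf X^ax<\mathsf X^by,\qquad\mathsf X^ax=\mathsf X^by,\qquad\col(\mathsf X^ax)=\gamma,\]
called \define{constraints}. Here $\mathsf X^ax$, written with $a$ copies of $\mathsf X$, denotes the value of $x$ after $a$ steps along the path.

We use two known facts. First, over any domain of values, a satisfiable formula $\varphi$ holds at the root of a full $d$-ary tree model, for some $d$ that is linear in $|\varphi|$ and computable from $\varphi$ \cite{Gascon,CKL}. Second, the full $d$-ary trees satisfying an ordinary $\ctls$ formula $\psi$ are recognised by an alternating parity automaton with $2^{O(|\psi|)}$ states, constructible in exponential time \cite{KVW}.

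\begin{thm}\label{ctl}
For every coloured chain $L$, satisfiability for $\ctls(L)$ is \textsc{2exptime}-complete.
\end{thm}
\begin{proof}
Hardness holds already without constraints \cite{VS}. For the upper bound, let $r$ be the largest exponent occurring in a constraint of $\varphi$. We may assume that there is at least one variable.

In a tree model, the \emph{window} of a node records the order type and the colours of the values of the variables at that node and at its $r$ nearest ancestors (at all its ancestors, if it has fewer). Replace each constraint in $\varphi$ by $\mathsf X^rp$. Here the new proposition $p$ holds at a node when its window has full length and satisfies the constraint, read from its earliest position. The resulting $\ctls$ formula $\varphi'$ has polynomial size and is equivalent to $\varphi$ on tree models.

Call a tree labelled by windows and propositional valuations \emph{coherent} if the windows have the correct lengths and those of a parent and a child agree on their overlap. A coherent tree determines a labelled system without tags. The chain of a node consists of the entries of its window modulo equality, and a link identifies the entries in the overlap. These chains have polynomial size. As before, let each letter also announce the windows of the children. Take an automaton that checks coherence, the formula $\varphi'$, and admissibility.

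A tree model of $\varphi$ gives a system isomorphic to a concrete one, so by Lemma~\ref{concrete} it gives an accepted tree. Conversely, if some tree is accepted, then a regular one is, and this is the unravelling of a finite admissible system. By Lemmas~\ref{extend} and~\ref{step}, we can assign total placements to the nodes of the tree, from the root downwards, that are compatible along all edges. Give each variable at each node the value assigned to its latest entry in the window. By compatibility, the windows of the resulting model are the prescribed ones, so the model satisfies $\varphi$.

The automaton has size $2^{\poly(|\varphi|)}$, so Theorem~\ref{automata} gives the upper bound.
\end{proof}

\section{Concluding remarks}

We have shown that guarded quantification makes every first-order G\"odel logic decidable, with the same complexity as in classical logic. Quasimodels reduce the problem to a question about the order of truth values, and finitely many obstructions contain all the information about $V$ needed to answer it. The guarded fragment thus behaves very differently from the monadic and two-variable fragments, which are undecidable already over $[0,1]$.

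The theorem gives an algorithm for each $V$, but no way to find it from a description of $V$. It would be useful to compute the obstructions for natural presentations, such as ordinals in Cantor normal form. Another question concerns the temporal logic of \cite{ADFM} over an arbitrary G\"odel set. There a supremum is approached along a single path, so its approximants cannot be chosen independently, and our tags would have to be replaced by a condition on infinite paths.

\begin{thebibliography}{99}
\small

\bibitem{ADFM} J.~P. Aguilera, M.~Di\'eguez, D.~Fern\'andez-Duque, and B.~McLean. Time and G\"odel: Fuzzy temporal reasoning in PSPACE. arXiv:2205.00574, 2022.

\bibitem{ANB} H.~Andr\'eka, I.~N\'emeti, and J.~van Benthem. Modal languages and bounded fragments of predicate logic. \emph{J. Philos. Logic} 27, 1998.

\bibitem{BCF} M.~Baaz, A.~Ciabattoni, and C.~Ferm\"uller. Monadic fragments of G\"odel logics: Decidability and undecidability results. In \emph{LPAR}, 2007.

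\bibitem{BPZ} M.~Baaz, N.~Preining, and R.~Zach. First-order G\"odel logics. \emph{Ann. Pure Appl. Logic} 147, 2007.

\bibitem{BGP} A.~Beckmann, M.~Goldstern, and N.~Preining. Continuous Fra\"iss\'e conjecture. \emph{Order} 25, 2008.

\bibitem{BDP} S.~Borgwardt, F.~Distel, and R.~Pe\~naloza. Decidable G\"odel description logics without the finitely-valued model property. In \emph{KR}, 2014.

\bibitem{CMRR} X.~Caicedo, G.~Metcalfe, R.~Rodr\'iguez, and J.~Rogger. Decidability of order-based modal logics. \emph{J. Comput. System Sci.} 88, 2017.

\bibitem{CMRT} X.~Caicedo, G.~Metcalfe, R.~Rodr\'iguez, and O.~Tuyt. One-variable fragments of intermediate logics over linear frames. \emph{Inform. and Comput.} 287, 2022.

\bibitem{CKL} C.~Carapelle, A.~Kartzow, and M.~Lohrey. Satisfiability of CTL$^*$ with constraints. In \emph{CONCUR}, 2013. Extended to ECTL$^*$ in \emph{J. Comput. System Sci.} 82, 2016.

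\bibitem{DD} S.~Demri and D.~D'Souza. An automata-theoretic approach to constraint LTL. \emph{Inform. and Comput.} 205, 2007.

\bibitem{DQ} S.~Demri and K.~Quaas. Constraint automata on infinite data trees: From CTL($\mathbb Z$)/CTL$^*$($\mathbb Z$) to decision procedures. \emph{Log. Methods Comput. Sci.} 21(2), 2025.

\bibitem{EJ} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.} 29, 1999.

\bibitem{FL} M.~R. Fellows and M.~A. Langston. Nonconstructive tools for proving polynomial-time decidability. \emph{J. ACM} 35, 1988.

\bibitem{Gascon} R.~Gascon. An automata-based approach for CTL$^*$ with constraints. \emph{Electron. Notes Theor. Comput. Sci.} 239, 2009.

\bibitem{Gradel} E.~Gr\"adel. On the restraining power of guards. \emph{J. Symbolic Logic} 64, 1999.

\bibitem{Hajek} P.~H\'ajek. A non-arithmetical G\"odel logic. \emph{Log. J. IGPL} 13, 2005.

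\bibitem{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) 2, 1952.

\bibitem{KVW} O.~Kupferman, M.~Y. Vardi, and P.~Wolper. An automata-theoretic approach to branching-time model checking. \emph{J. ACM} 47, 2000.

\bibitem{LOS} N.~Labai, M.~Ortiz, and M.~\v{S}imkus. An ExpTime upper bound for $\mathcal{ALC}$ with integers. In \emph{KR}, 2020.

\bibitem{MS} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata: New results and new proofs of the theorems of Rabin, McNaughton and Safra. \emph{Theoret. Comput. Sci.} 141, 1995.

\bibitem{NW63} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering finite trees. \emph{Proc. Cambridge Philos. Soc.} 59, 1963.

\bibitem{NW65} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering infinite trees. \emph{Proc. Cambridge Philos. Soc.} 61, 1965.

\bibitem{Rabin} M.~O. Rabin. \emph{Automata on Infinite Objects and Church's Problem}. American Mathematical Society, 1972.

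\bibitem{Rybakov} M.~Rybakov. Superintuitionistic predicate logics of linear frames: Undecidability with two individual variables. arXiv preprint, 2025.

\bibitem{ST} L.~Segoufin and S.~Toru\'nczyk. Automata based verification over linearly ordered data domains. In \emph{STACS}, 2011.

\bibitem{TZ} S.~Toru\'nczyk and T.~Zeume. Register automata with extrema constraints, and an application to two-variable logic. \emph{Log. Methods Comput. Sci.} 18(1), 2022.

\bibitem{VS} M.~Y. Vardi and L.~Stockmeyer. Improved upper and lower bounds for modal logics of programs. In \emph{STOC}, 1985.

\end{thebibliography}

\end{document}
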